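\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}

\title{Ternary rational relations and modular forms of level three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

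\begin{abstract}
Ilin and Ono proved the conjecture of Bachmann and van Ittersum that the
polynomial solutions of
\[
 f(x,y,z)=f(y,z,x),\qquad f(x,y,z)+f(-y,x-y,z)+f(y-x,-x,z)=0
\]
are sums of polynomials in two variables. We solve these equations in the
field of all rational functions, in characteristic zero. Each solution is the
cyclic sum of a rational period function plus a Laurent polynomial attached to
a linear functional on the modular forms for $\Gamma_1(3)$. The two-variable
conclusion holds exactly when the residue along $z=0$ is a sum of functions of
one variable. We also treat every number $r\ge4$ of variables, with no
symmetry hypothesis. The rational functions satisfying the three-term relation
in each pair of variables form the graded dual of the ring of modular forms for
$\Gamma_1(3)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The period polynomial of a cusp form on $\SL_2(\ZZ)$ satisfies a three-term
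relation. In studying triple products of Eisenstein series, Bachmann and van
Ittersum were led to a ternary version of it (see the last remark of
\cite{BI}). Over a field $F$ of characteristic zero, their system consists of
\begin{equation}\label{eq:cyclic}
 f(x,y,z)=f(y,z,x)
\end{equation}
and
\begin{equation}\label{eq:norm}
 f(x,y,z)+f(-y,x-y,z)+f(y-x,-x,z)=0.
\end{equation}
They conjectured that a polynomial solution is a sum of polynomials in two
variables. Ilin and Ono \cite{IO} proved this, and showed that the polynomial
solutions are the cyclic sums
\[
 \Phi(q)(x,y,z)=q(x,y)+q(y,z)+q(z,x)
\]
of period polynomials $q$.

In two variables, period polynomials belong to the larger theory of rational
period functions, developed by Knopp \cite{Knopp}, Ash \cite{Ash}, and Choie and
Zagier \cite{CZ}. We determine all rational solutions of the ternary system,
with no assumption on their poles or their homogeneity. We then pass to any
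number of variables.

For $i\ne j$, let $A_{ij}$ be the substitution
$(x_i,x_j)\mapsto(-x_j,x_i-x_j)$, which has order three. Put
\[
 N_{ij}f=f+f\circ A_{ij}+f\circ A_{ij}^2,\qquad N=N_{12}.
\]
Then \eqref{eq:norm} reads $Nf=0$. Since $A_{ji}=A_{ij}^{-1}$, we have
$N_{ji}=N_{ij}$. We call $q\in F(x,y)$ a \emph{rational period function} if
\begin{equation}\label{eq:period}
 q(x,y)+q(y,-x)=0,\qquad Nq=0.
\end{equation}
Their cyclic sums give one family of solutions.

A second family comes from level three. Let $M=\bigoplus_kM_k=\QQ[a,b]$, where
$a$ and $b$ have weights one and three. There is a unique series
\[
 K(x)=\sum_{k\ge0}E_kx^{k-1}
     =\frac1x+a-a^2x+bx^2-\frac{a^4+4ab}{5}x^3+\cdots,\qquad E_k\in M_k,
\]
with $E_0=1$ and $E_3=b$ that satisfies
\begin{equation}\label{eq:ode}
 K'(x)+K(-x)^2+2aK(x)=0.
\end{equation}
The ring $M\otimes\CC$ is the ring of modular forms for $\Gamma_1(3)$, and the
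$E_k$ are Eisenstein series (see Section~\ref{sec:K}). Write $M^\vee(F)$ for the
space of $\QQ$-linear maps $\lambda:M\to F$ that vanish on all but finitely many
$M_k$. Applying $\lambda$ to coefficients gives a symmetric Laurent polynomial
\[
 \Psi_r(\lambda)=\lambda\bigl(K(x_1)K(x_2)\cdots K(x_r)\bigr).
\]
These two constructions account for every ternary solution.

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic zero. A rational function $f\in F(x,y,z)$
satisfies \eqref{eq:cyclic} and \eqref{eq:norm} if and only if
\[
 f=\Phi(q)+\Psi_3(\lambda)
\]
for a rational period function $q\in F(x,y)$ and a functional
$\lambda\in M^\vee(F)$.
\end{theorem}

We also obtain the exact range in which the conclusion of the Bachmann--van
Ittersum conjecture remains true.

\begin{corollary}\label{cor:support}
A rational solution $f$ has at most a simple pole along $z=0$. Let $p(x,y)$ be
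its residue there. Then $f$ is a sum of rational functions in two variables if
and only if $\partial_x\partial_yp=0$. In particular, this holds whenever $f$ has
no pole along the plane $z=0$.
\end{corollary}

In four or more variables the first family disappears, and symmetry follows from
the three-term relations. One need not even impose the relation in every pair.

\begin{theorem}\label{thm:higher}
Let $r\ge4$, and let $G$ be a connected graph on $\{1,\dots,r\}$ containing four
mutually adjacent vertices, for example the complete graph. A rational function
$f\in F(x_1,\dots,x_r)$ satisfies $N_{ij}f=0$ for every edge $ij$ of $G$ if and
only if
\[
 f=\Psi_r(\lambda)
\]
for some $\lambda\in M^\vee(F)$. The functional $\lambda$ is unique. Every such
$f$ is symmetric, and the only polynomial solution is zero.
\end{theorem}

Let $S_k$ denote the space of cusp forms of weight $k$ on $\SL_2(\ZZ)$, and let
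$R_n$ be the space of rational solutions of \eqref{eq:cyclic}--\eqref{eq:norm}
that are homogeneous of degree $n$.

\begin{corollary}\label{cor:dimensions}
If $n\ge0$, or if $n=-1$ or $-3$, then
\[
 \dim_FR_n=\lfloor n/3\rfloor+2+2\dim_\CC S_{n+2}.
\]
For odd $n<-3$ we have $R_n=0$. In Theorem~\ref{thm:higher}, the homogeneous
solutions of degree $n\ge-r$ form a space of dimension
$\lfloor(n+r)/3\rfloor+1$, and there are none of lower degree.
\end{corollary}

\begin{example}
The weight zero part of $K(x)K(y)K(z)$ is $1/(xyz)$. Its weight three part is
\begin{equation}\label{eq:f0}
 b\,\frac{x^3+y^3+z^3}{xyz}-a^3f_*,\qquad
 f_*=\Phi\Bigl(\frac xy+\frac yx\Bigr)-1.
\end{equation}
Thus $R_0$ has the basis $f_*$, $(x^3+y^3+z^3)/(xyz)$, and only the first of these
is a sum of functions in two variables. For the other family, let $\rho$ be any
odd rational function. As in Knopp's example \cite{Knopp},
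\[
 q(x,y)=\rho(x^2-xy-y^2)+\rho(x^2+xy-y^2)
\]
satisfies \eqref{eq:period}. Solutions can therefore have poles of any order along
irrational planes and quadric cylinders.
\end{example}

Some hypothesis on $G$ is necessary: every bipartite graph admits nonzero
polynomial solutions. We have not been able to decide whether, in three
variables, cyclic symmetry follows from the three relations $N_{ij}f=0$. Both
points are discussed in Section~\ref{sec:graphs}.

\subsection*{Method of proof}
The main task is to locate the poles. The substitutions generate an infinite
arithmetic group, and polar parts along different translates of a surface may
cancel. Planes with a rational normal can be handled by a height argument. For all
other surfaces, we regard the polar parts as a coefficient module for the
restricted Tits building of \cite{IO}. We show that this module has no cohomology
in degree two. It follows that $\partial_x\partial_y\partial_zf$ is a Laurent
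polynomial.

We next show that the Laurent residues that can occur along $z=0$ are the
functions $\Psi_2(\lambda)$. After subtracting $\Psi_3(\lambda)$ and a suitable
cyclic sum, we are left with a polynomial solution, to which the theorem of Ilin
and Ono applies.

In four variables we decompose under the symmetric group $\mathfrak S_4$. The
ternary results dispose of every irreducible representation except the
two-dimensional one. That representation is excluded by reduction modulo two.
Further variables are then added one at a time by taking residues.

Sections~\ref{sec:prelim} and \ref{sec:poles} locate the poles.
Sections~\ref{sec:symmetric} and \ref{sec:nonsymmetric} treat the symmetry types,
and Sections~\ref{sec:conclusion} and \ref{sec:dimensions} complete the proofs.

We use two results of \cite{IO}, which we do not reprove. They are the polynomial
classification (Theorem~\ref{thm:IO}) and the restricted apartment presentation
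(Proposition~\ref{prop:IO}). The other inputs are Borel--Serre duality
\cite[Theorem~11.4.2]{BS}, standard group cohomology \cite{Brown}, and the list of
simple modules for $\GL_3(\FF_2)$ in characteristic two \cite{Humphreys}.

\section{Rational preliminaries}\label{sec:prelim}

We record the polynomial theorem, prove the three-term relation for $K$, and
determine the poles along planes with a rational normal. In three variables, a
\emph{solution} means a rational function satisfying \eqref{eq:cyclic} and
\eqref{eq:norm}.

\begin{theorem}[{Ilin--Ono \cite[Theorems~1.1 and 1.2, Corollaries~1.3 and 1.4]{IO}}]
\label{thm:IO}
Every polynomial solution over a field of characteristic zero equals $\Phi(q)$,
where $q$ is a polynomial divisible by $xy$ that satisfies \eqref{eq:period}. If
the solution is symmetric, then $q$ is odd in each variable. The homogeneous
polynomial solutions of degree $n$ form a space of dimension $2\dim S_{n+2}$. In
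particular, they vanish in odd degree.
\end{theorem}

Put $(Tg)(x,y)=g(y,-x)$. For $g\in F(x,y)$ and $\psi=(1+T)g$, collecting terms gives
\begin{equation}\label{eq:NPhi}
 N\Phi(g)=(Ng)(x,y)+\psi(y,z)+\psi(x-y,z)+\psi(-x,z).
\end{equation}
Hence $\Phi(q)$ is a solution for every rational period function $q$. We will also
use the following consequence of differentiation, valid for $\rho\in F(t)$:
\begin{equation}\label{eq:linear}
 \rho(u)+\rho(v)+\rho(-u-v)=0\quad\Longrightarrow\quad\rho(t)\in Ft.
\end{equation}

\subsection{The level three series}\label{sec:K}

Equation~\eqref{eq:ode} is equivalent to the recursion
\[
 \bigl(k-1+2(-1)^k\bigr)E_k=-2aE_{k-1}-(-1)^k\sum_{0<i<k}E_iE_{k-i}\qquad(k\ge1).
\]
It gives $E_1=a$ and $E_2=-a^2$, is vacuous for $k=3$, and determines $E_k$ for
$k>3$.

The series $1/K$ is Hirzebruch's elliptic function of level three, and the first
assertion below is his functional equation in three variables
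\cite{HBJ,BN}. We include a proof in our normalization. Products of functions of
this kind also occur in the period formula of Zagier \cite{Zagier} and in the
cocycles for $\GL_n$ of Bergeron, Charollois, and Garc\'ia \cite{BCG}.

\begin{lemma}\label{lem:K}
We have $N\bigl(K(x)K(y)\bigr)=0$. Consequently $N_{ij}\Psi_r(\lambda)=0$ for all
$i\ne j$. For even $k\ge0$, the coefficient $E_k$ is not divisible by $b$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\CC$ be a lattice and $\chi$ a character of $\Lambda$ of order
three. By Riemann--Roch there is a unique meromorphic function $K_\chi$ with
$K_\chi(x+\omega)=\chi(\omega)K_\chi(x)$ for $\omega\in\Lambda$, whose only poles
are simple poles on $\Lambda$, and whose residue at zero is one. For generic $y$,
consider
\[
 K_\chi(x)K_\chi(y)+K_\chi(-y)K_\chi(x-y)+K_\chi(y-x)K_\chi(-x)
\]
as a function of $x$. It has multiplier $\chi$, because $\chi^{-2}=\chi$. Its
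residues at $x=0$ and $x=y$ cancel. It is thus entire and bounded, and it vanishes
since $\chi\ne1$.

The constant term of this identity at $y=0$ is \eqref{eq:ode}. Hence $K_\chi$ is a
specialization of $K$ at some $(a,b)\in\CC^2$. A nonzero weighted homogeneous
polynomial vanishes on only finitely many orbits of $(a,b)\mapsto(ta,t^3b)$, and
each orbit accounts for at most one homothety class of lattices. The coefficients
of the three-term identity are weighted homogeneous, so they vanish in $M$.

At $b=0$, the solution of \eqref{eq:ode} is $a+\sqrt3\,a\cot(\sqrt3\,ax)$. Every odd
power $x^{k-1}$ with $k\ge0$ occurs in its expansion. This proves the last assertion.
\end{proof}

In the notation of this proof, $E_k$ specializes to
$-\sum_{\omega\ne0}\chi(\omega)\omega^{-k}$ for $k\ge3$. Viewing $a,b$ as functions
of $(\Lambda,\chi)$ identifies $M\otimes\CC$ with the ring of modular forms for
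$\Gamma_1(3)$, which is freely generated in weights one and three. The proofs below
do not use this identification.

\subsection{Poles along special planes}

Suppose that $F$ is algebraically closed. We call an irreducible surface in $F^3$
\emph{special} if it is a plane $\xi=c$, where $\xi$ is a linear form with rational
coefficients and $c\in F$. The first step of the next proof adapts the height
argument of \cite[Lemma~4.5]{IO}.

\begin{lemma}\label{lem:special}
A solution $f$ has no pole along a special plane other than $x=0$, $y=0$, and $z=0$.
These three poles are at most simple. The residue $p(x,y)$ along $z=0$ is symmetric
and satisfies $Np=0$.
\end{lemma}

\begin{proof}
\emph{The directions.}
Let $D\subset\ZZ^3$ be the finite set of primitive normals of special polar planes.
All three relations $N_{ij}f=0$ hold. So if $\alpha,\beta$ are two entries of an
element of $D$, then replacing them by one of the pairs
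\[
 (\beta,-\alpha-\beta),\qquad(-\alpha-\beta,\alpha)
\]
gives another element of $D$. Define the height to be the sum of the absolute values
of the entries. Suppose that $D$ has an element with at least two nonzero entries,
and choose one of greatest height. No such element has two nonzero entries of the
same sign, since both replacements would increase the height. Its entries are
therefore $\alpha,-\beta,0$ with $\alpha,\beta>0$. Replacing the last two gives
$\alpha,0,\beta$ or $\alpha,\beta,-\beta$. The first has just been excluded, and the
second has greater height. Thus all special polar planes are parallel to coordinate
planes.

\smallskip\noindent\emph{The polar parts.}
Write $\sim$ for equality of polar parts along every plane $z=c$. In $N_{23}f=0$, the
term $f(x,z-y,-y)$ has no such pole. Cyclic symmetry gives the first relation below,
and applying it twice gives the second:
\begin{equation}\label{eq:shift}
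 f(x,y,z)\sim-f(y-z,x,-z),\qquad f(x,y,z)\sim f(x+z,y-z,z).
\end{equation}
Every Laurent coefficient of $f$ at $z=c$ is killed by $N$. By \eqref{eq:linear}, a
function of $x+y$ killed by $N$ is a constant multiple of $x+y$.

Suppose that $f$ has a pole at $z=c\ne0$. By the second relation, its leading
coefficient is invariant under translation by $(c,-c)$. It is therefore a function of
$x+y$, and so equals $\kappa(x+y)$ with $\kappa\ne0$. The same holds at $z=-c$, with a
constant $\kappa'$. The first relation gives $\kappa(x+y)=\pm\kappa'(x+y-c)$, which is
impossible.

At $z=0$, write the polar part as $\sum_{j=1}^mp_jz^{-j}$ with $p_m\ne0$, and put
$\delta=\partial_x-\partial_y$. The operator $\exp(z\delta)-1$ is $z\delta$ times an
invertible power series in $z\delta$. The second relation therefore gives
$\delta p_j=0$ for $j\ge2$, so $p_j=\kappa_j(x+y)$ for these $j$. Suppose that $m\ge2$.
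The coefficient of $z^{-m}$ in the first relation shows that $m$ is odd, so $m\ge3$.
The coefficient of $z^{1-m}$ then gives $2\kappa_{m-1}(x+y)=-\kappa_m$, and hence
$\kappa_m=0$. This contradiction shows that the pole is simple. The first relation now
reads $p(x,y)=p(y,x)$.
\end{proof}

\section{Arithmetic classes and polar support}\label{sec:poles}

We prove that $\partial_x\partial_y\partial_zf$ has no pole along a nonspecial surface.
The field $F$ is algebraically closed until Corollary~\ref{cor:reduction}. Polar parts
were used as coefficients for subgroups of $\SL_2(\ZZ)$ by Ash \cite{Ash}.

\subsection{The building and the module of polar parts}

Let $\cT$ be the incidence graph of the lines and planes of $\QQ^3$, and put
$\St=H_1(\cT;\QQ)$. Let $\cT^\uparrow$ be the full subgraph on the subspaces that
contain an integral vector with coordinate sum prime to three. It is preserved by
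\[
 \Gamma=\{g\in\GL_3(\ZZ):(1,1,1)g\equiv(1,1,1)\pmod3\}.
\]
The coordinate lines and planes form a hexagon in $\cT^\uparrow$. Let $A,C,S\in\Gamma$
be the matrices of $A_{12}$, of the cyclic permutation, and of the exchange of $x$
and $y$.

\begin{proposition}[{Ilin--Ono \cite[Proposition~3.1]{IO}}]\label{prop:IO}
The graph $\cT^\uparrow$ is connected. Sending $1$ to the oriented coordinate hexagon
identifies $H_1(\cT^\uparrow;\QQ)$ with the quotient of $\QQ\Gamma$ by the left ideal
generated by $1+A+A^2$, $C-1$, and $S+1$.
\end{proposition}

For an irreducible surface $Z\subset F^3$ with local ring $\mathcal O_Z$, put
\[
 \cP_Z=F(x,y,z)/\mathcal O_Z,\qquad\cP=\bigoplus_{Z\text{ nonspecial}}\cP_Z.
\]
Fix $\epsilon\in\{0,1\}$, and let $\Gamma$ act on $\cP$ by
$gm=\det(g)^\epsilon\,m\circ g^{-1}$. Partial derivatives also act on $\cP$.

The stabilizer of a vertex $w$ of $\cT$ acts on a lattice of rank two. This lattice is
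$w\cap\ZZ^3$ if $w$ is a plane, and $\ZZ^3/(w\cap\ZZ^3)$ if $w$ is a line. Denote the
resulting homomorphism to $\GL_2(\ZZ)$ by $\pi_w$.

\begin{lemma}\label{lem:index}
If a subgroup $H\subset\GL_3(\ZZ)$ preserves a vertex $w$ and a nonspecial surface $Z$,
then $\pi_w(H)$ has infinite index in $\GL_2(\ZZ)$.
\end{lemma}

\begin{proof}
Otherwise the Zariski closure of $H$ is a $\QQ$-group whose image under $\pi_w$ contains
$\SL_2$. The kernel is solvable. By the Levi decomposition, the closure contains a copy
of $\SL_2$ defined over $\QQ$. It acts on $\QQ^3$ as the sum of the standard and trivial
representations. Its orbits on $F^3$ are the points of one line, and special planes with
one point removed. Since $Z$ is an irreducible union of orbits, it is special, a
contradiction.
\end{proof}

\subsection{Two vanishing lemmas}

Let $\Gamma_w$ be the stabilizer of $w$ in $\Gamma$. Let $U_w\cong\ZZ^2$ be its normal
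subgroup acting trivially on both $w$ and $\QQ^3/w$.

\begin{lemma}\label{lem:H1}
For every vertex $w$, we have $H^1(U_w,\cP)^{\Gamma_w}=0$.
\end{lemma}

\begin{proof}
Since $U_w$ is finitely generated, $H^1(U_w,\cP)$ is a direct sum indexed by the
$U_w$-orbits of nonspecial surfaces. The group $\Gamma_w$ permutes the summands. Suppose
that an invariant class has a nonzero component at the orbit of $Z$. The class has finite
support, so a subgroup of finite index in $\Gamma_w$ preserves this orbit. That subgroup
lies in $U_wH$, where $H$ is the stabilizer of $Z$ in $\Gamma_w$. As $\pi_w(U_w)=1$, the
group $\pi_w(H)$ has finite index. This contradicts Lemma~\ref{lem:index}.
\end{proof}

\begin{lemma}\label{lem:H2}
We have $H^2(\Gamma,\cP)=0$.
\end{lemma}

\begin{proof}
Restriction to the torsion free principal congruence subgroup
$\Gamma(3)\subset\SL_3(\ZZ)$ is injective, since $\cP$ is a rational vector space.
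Borel--Serre duality states that $H^i(\Gamma(3),V)\cong H_{3-i}(\Gamma(3),\St\otimes V)$
for every $\QQ\Gamma(3)$-module $V$. With Shapiro's lemma, it gives
\[
 H^2(\Gamma(3),\cP)\cong\bigoplus_ZH_1(H_Z,\St\otimes\cP_Z),
\]
where $Z$ runs over orbit representatives and $H_Z\subset\Gamma(3)$ is its stabilizer.
Fix $Z$, and choose $H\subset H_Z$ of finite index with connected Zariski closure
$\mathbf H$. By transfer, it suffices to prove that $H_1(H,\St\otimes\cP_Z)=0$.

\smallskip\noindent\emph{Reducible stabilizers.}
Suppose that $H$ fixes a vertex $w$. Deleting from $\cT$ the vertices $w'$ with
$w\oplus w'=\QQ^3$ leaves a tree. Indeed, when $w$ is a line, every other line lies in
exactly one plane through $w$, and the case of a plane is dual. The deleted vertices are
pairwise nonadjacent. We obtain the $H$-equivariant decomposition (compare \cite{Reeder})
\[
 \St\cong\bigoplus_{w'}\widetilde H_0(\operatorname{link}w';\QQ).
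\]
Each link is identified with the projective line on which $\pi_w$ acts. Each summand is
thus the Steinberg module $\St_2$ of $\SL_2(\ZZ)$. The map $\pi_w$ embeds the stabilizer
$H'$ of $w'$ in $H$ into $\SL_2(\ZZ)$, with infinite index by Lemma~\ref{lem:index}.
Shapiro's lemma and rational duality for $\SL_2(\ZZ)$ give
\[
 H_1(H',\St_2\otimes\cP_Z)
 \cong H_1\bigl(\SL_2(\ZZ),\St_2\otimes\Ind\cP_Z\bigr)
 \cong H^0\bigl(\SL_2(\ZZ),\Ind\cP_Z\bigr).
\]
The last group is zero, since an element of the induced module is supported on finitely
many of the infinitely many cosets. Summing over the $H$-orbits of $w'$ settles this case.

\smallskip\noindent\emph{Irreducible stabilizers.}
Suppose that $H$ fixes no vertex. Then $\mathbf H$ acts irreducibly on $\QQ^3$. It is
therefore reductive, and its commutant is $\QQ$ or a cubic field. In the second case $H$
is a torsion free group of units of that field. It is free abelian of rank at most two,
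and it acts freely on the vertices of $\cT$.

In the first case $\mathbf H$ is absolutely irreducible, and hence semisimple. It is not
$\SL_3$, since it preserves $Z$. Thus it is the special orthogonal group of a nondegenerate
rational ternary form. The group $H$ is then trivial, or acts freely and properly on the
hyperbolic plane. A vertex stabilizer preserves a point, a geodesic, or a boundary point of
that plane, so it is cyclic. An element of $\Gamma(3)$ fixing an edge of $\cT$ is unipotent.
A nontrivial unipotent element of $\mathbf H$ has a single Jordan block, and the only flag it
fixes has the form $L\subset L^\perp$. The edges of this form are pairwise disjoint, so
contracting them does not change $H_1$.

In both cases $H_3(H,\cP_Z)=0$, and $\St$ is the first homology of a connected graph on which
$H$ acts with trivial edge stabilizers and cyclic vertex stabilizers. The chain groups of this
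graph give exact sequences
\[
 0\to\St\to C_1\to B_0\to0,\qquad0\to B_0\to C_0\to\QQ\to0.
\]
Since $C_1$ is free, $H_1(H,\St\otimes\cP_Z)\cong H_2(H,B_0\otimes\cP_Z)$. This group lies in
an exact sequence between $H_3(H,\cP_Z)$ and $H_2(H,C_0\otimes\cP_Z)$. The latter vanishes by
Shapiro's lemma, because the vertex stabilizers are cyclic.
\end{proof}

\subsection{The support principle for poles}

We now evaluate on the hexagon, as Ilin and Ono do for polynomial coefficients
\cite[Proposition~3.4 and Section~4.1]{IO}. The two lemmas make it unnecessary to extend to
the full building.

\begin{proposition}\label{prop:support}
If $f$ is a solution, then $\partial_x\partial_y\partial_zf$ has no pole along a nonspecial
surface.
\end{proposition}

\begin{proof}
The functions $f\pm f\circ S$ are solutions, so we may assume that $f$ is symmetric or
alternating. Take $\epsilon=1$ or $0$, respectively. Let $\bar f$ be the image of $f$ in $\cP$.
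Proposition~\ref{prop:IO} gives a $\Gamma$-map $\varphi:H_1(\cT^\uparrow;\QQ)\to\cP$ taking the
hexagon to $\bar f$.

\smallskip\noindent\emph{Splitting the hexagon.}
Fix a vertex $o$ of $\cT^\uparrow$. Choose paths $\tau(g)$ from $o$ to $go$ and $\sigma_w$ from
$o$ to $w$, all in $\cT^\uparrow$. The left side of the next formula is a two-cocycle. By
Lemma~\ref{lem:H2}, there is a function $\beta:\Gamma\to\cP$ with
\[
 \varphi\bigl(\tau(g)+g\tau(h)-\tau(gh)\bigr)=\beta(g)+g\beta(h)-\beta(gh).
\]
It follows that
\[
 \beta_w(g)=\varphi\bigl(\tau(g)+g\sigma_w-\sigma_w\bigr)-\beta(g)
\]
is a one-cocycle on $\Gamma_w$. The class of its restriction to $U_w$ is $\Gamma_w$-invariant.
By Lemma~\ref{lem:H1}, there is $m_w\in\cP$ such that $\beta_w(u)=(u-1)m_w$ for $u\in U_w$.

For an edge $e$ of the hexagon, oriented from $w$ to $w'$, set
\[
 m_e=\varphi(\sigma_w+e-\sigma_{w'})-m_w+m_{w'}.
\]
The six elements $m_e$ sum to $\bar f$. For $u\in U_w\cap U_{w'}$, we have
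\[
 (u-1)m_e=\beta_w(u)-\beta_{w'}(u)-(u-1)m_w+(u-1)m_{w'}=0.
\]
This intersection contains a shear adding three times one coordinate to another. It remains
to show that an element $m\in\cP$ fixed by $x\mapsto x+3y$, say, is killed by $\partial_x$.

\smallskip\noindent\emph{Polar parts fixed by a shear.}
The support of $m$ is finite. Each surface $Z$ in it is thus preserved by a power of the shear,
and hence by $x\mapsto x+ty$ for all $t\in F$. Since $Z$ is not the plane $y=0$, it has an
equation $P(y,z)=0$. The leading coefficient of $m$ along $Z$ lies in $F'(x)$, where $F'$ is the
function field of the plane curve $P=0$. It has the nonzero period $3y\in F'$, so it lies in $F'$.
Subtracting an element of $F(y,z)$ lowers the order of the pole and preserves the invariance. By
induction, the component of $m$ at $Z$ is represented by an element of $F(y,z)$. Hence
$\partial_xm=0$, and $\partial_x\partial_y\partial_z\bar f=0$.
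\end{proof}

\begin{corollary}\label{cor:reduction}
Over any field $F$ of characteristic zero, a solution can be written as
\[
 f=\Phi(g)+h,\qquad g\in F(x,y),\quad h\in(xyz)^{-1}F[x,y,z].
\]
If its residue $p$ along $z=0$ satisfies $\partial_x\partial_yp=0$, then $h$ may be taken to be a
polynomial.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:special} and Proposition~\ref{prop:support} over the algebraic closure. The
function $\partial_x\partial_y\partial_zf$ has poles only along the coordinate planes, and its
polar part along $z=0$ is $-z^{-2}\partial_x\partial_yp$. It is therefore a cyclic Laurent
polynomial in which the only possible negative exponent is $-2$. Termwise integration gives a
cyclic $h$ of the stated form with $\partial_x\partial_y\partial_z(f-h)=0$.

The triple finite difference of $f-h$ between $(x,y,z)$ and a point of $F^3$ where $f-h$ is defined
is then zero. This writes $f-h$ as $g_1(x,y)+g_2(y,z)+g_3(z,x)$ with rational $g_i$. By cyclic
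averaging, we may take $g=(g_1+g_2+g_3)/3$.
\end{proof}

\section{Symmetric solutions}\label{sec:symmetric}

We determine the symmetric Laurent solutions in two and in four variables. For $r\ge2$, let
$\cL_{r,k}$ be the space of symmetric functions
\[
 f\in(x_1\cdots x_r)^{-1}F[x_1,\dots,x_r]
\]
that are homogeneous of degree $k-r$ and satisfy $Nf=0$. For $r\ge3$, the coefficient of $x_r^{-1}$
defines a map $\res:\cL_{r,k}\to\cL_{r-1,k}$. Its kernel consists of polynomials. Put
$M_k^\vee=\operatorname{Hom}_\QQ(M_k,F)$. By Lemma~\ref{lem:K}, the map $\Psi_r$ sends $M_k^\vee$ to
$\cL_{r,k}$. Since $E_0=1$ and $E_3=b$, we have
\begin{equation}\label{eq:coefficients}
 \res\Psi_r(\lambda)=\Psi_{r-1}(\lambda),\qquad
 [x_r^2]\,\Psi_r(\lambda)=\Psi_{r-1}(b\lambda),
\end{equation}
where $(b\lambda)(m)=\lambda(bm)$.

\begin{proposition}\label{prop:binary}
The map $\Psi_2:M_k^\vee\to\cL_{2,k}$ is an isomorphism. Consequently $\Psi_r$ is injective for every
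$r\ge2$.
\end{proposition}

\begin{proof}
We prove injectivity by induction on $k$, the case $k<0$ being empty. Suppose that
$\Psi_2(\lambda)=0$. Then $\Psi_3(\lambda)$ is a symmetric polynomial solution. By
Theorem~\ref{thm:IO}, every exponent of $z$ in it is zero or odd. Hence $\Psi_2(b\lambda)=0$ by
\eqref{eq:coefficients}, and by induction $\lambda$ vanishes on $bM_{k-3}$. The quotient
$M_k/bM_{k-3}$ has dimension one. By Lemma~\ref{lem:K}, it is spanned by $E_0E_k$ for even $k$ and by
$E_1E_{k-1}$ for odd $k$. Both are coefficients of $K(x)K(y)$, so $\lambda=0$.

The polynomial $xy(x-y)$ is invariant under $A$. Multiplication by it identifies $\cL_{2,k}$ with the
alternating binary forms of degree $k+1$ killed by $N$. Their dimension is the multiplicity, in degree
$k+1$, of the two-dimensional representation of the reflection group
$\langle A,S\rangle\cong\mathfrak S_3$. These multiplicities have the generating series
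\[
 \frac{t+t^2}{(1-t^2)(1-t^3)}=\frac{t}{(1-t)(1-t^3)}.
\]
Thus $\dim\cL_{2,k}=\dim M_k$. The last assertion follows by taking residues.
\end{proof}

Injectivity says that the products $E_iE_{k-i}$ span $M_k$. Spanning theorems for products of two
Eisenstein series on $\Gamma_1(\ell)$ are due to Borisov and Gunnells \cite{BG}, who use the
nonvanishing of $L$-values. We need the statement for this particular sequence of Eisenstein series,
and have deduced it from Theorem~\ref{thm:IO}. Bachmann and van Ittersum had proposed a deduction of
this kind at level one \cite{BI}.

\begin{lemma}\label{lem:polynomial}
Let $f\in F[x_1,\dots,x_4]$ satisfy $N_{ij}f=0$ for all $i\ne j$. If $f$ is invariant under the cyclic
permutation of $x_1,x_2,x_3$, then $f=0$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:IO} to the coefficient of each power of $x_4$. This gives $f=\Phi(q)$, where
$q(x,y;x_4)$ is a polynomial divisible by $xy$. The terms of $f$ divisible by $x_1x_2$ sum to
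$q(x_1,x_2;x_4)$. This sum is killed by $N_{34}$, so \eqref{eq:linear} gives $q=x_4q_0(x,y)$. Setting
$x_3=x_4=0$ in $N_{14}f=0$ leaves $-x_1q_0(-x_1,x_2)=0$.
\end{proof}

\begin{proposition}\label{prop:quaternary}
The map $\Psi_4:M_k^\vee\to\cL_{4,k}$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $f\in\cL_{4,k}$. By Proposition~\ref{prop:binary}, we may subtract an element of the image of
$\Psi_4$ and assume that $\res\res f=0$. Then $\res f$ is a symmetric polynomial solution. It equals
$\Phi(q)$ with $q$ odd in each variable. If $q=0$, then $f$ is a polynomial, and
Lemma~\ref{lem:polynomial} gives $f=0$.

Suppose that $q\ne0$, so that $k-3$ is even. Write $f=\sum_jf_j(x_1,x_2,x_3)x_4^j$. Each $f_j$ lies in
$\cL_{3,k-1-j}$. By symmetry, $\res f_j$ is the coefficient of $x_4^j$ in $\Phi(q)(x_1,x_2,x_4)$. Hence
\[
 \res f_2=0,\qquad\res f_0=q=\Psi_2(\mu)\quad\text{for some }\mu\in M_{k-1}^\vee.
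\]
The functions $f_2$ and $f_0-\Psi_3(\mu)$ are polynomial solutions of odd degree, so both vanish. Since
$f$ is symmetric and $f_2=0$, the coefficient of $x_3^2$ in $f_0$ is zero. By \eqref{eq:coefficients} and
Proposition~\ref{prop:binary}, we get $b\mu=0$. Also $\mu(E_{k-1})=0$, because $q$ has no pole. As $k-1$
is even, Lemma~\ref{lem:K} gives $\mu=0$. This contradicts $q\ne0$.
\end{proof}

\section{Solutions without symmetry}\label{sec:nonsymmetric}

Let $\cW$ be the space of $f\in F(x_1,\dots,x_4)$ with $N_{ij}f=0$ for all $i\ne j$. It is a
representation of $\mathfrak S_4$.

\begin{proposition}\label{prop:symmetry}
Every $f\in\cW$ is symmetric, and $x_1x_2x_3x_4f$ is a polynomial.
\end{proposition}

We may assume that $F$ is algebraically closed. Every irreducible representation of $\mathfrak S_4$,
except the two-dimensional one, has a nonzero vector fixed by a three-cycle. The proposition therefore
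follows from the next two lemmas.

\subsection{Vectors fixed by a three-cycle}

\begin{lemma}\label{lem:three-cycle}
Proposition~\ref{prop:symmetry} holds for every $f\in\cW$ that is invariant under the cyclic permutation
of $x_1,x_2,x_3$.
\end{lemma}

\begin{proof}
\emph{The denominator.}
View $f$ as a ternary solution over $F(x_4)$, and let $P\in F[x_1,\dots,x_4]$ be an irreducible factor of
its denominator. Corollary~\ref{cor:reduction} and Lemma~\ref{lem:special} give two restrictions.
\begin{enumerate}
\item $P$ does not involve all of $x_1,x_2,x_3$.
\item If $P$ involves exactly one of them, say $x_i$, then $P=x_i$ up to a scalar, and the pole is simple.
\end{enumerate}
Moreover, $N_{ij}f=0$ forces a pole of at least the same order along $P\circ A_{ij}$ or $P\circ A_{ij}^2$.

Suppose that $P$ involves both $x_1$ and $x_2$. If it also involved $x_4$, both of its transforms under
$A_{34}$ would violate (1). So every such factor has the form $P(x_1,x_2)$. Its transforms under $A_{14}$
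are $P(-x_4,x_2)$ and $P(x_4-x_1,x_2)$. The first violates (2), and the second involves $x_1,x_2,x_4$,
which we have just excluded. By cyclic symmetry, no factor involves two of $x_1,x_2,x_3$.

If $P=x_4-c$, its transforms under $A_{14}$ are $x_1-x_4-c$ and $-x_1-c$. By (2), we have $c=0$ and the
pole is simple. Hence $x_1x_2x_3x_4f$ is a polynomial.

\smallskip\noindent\emph{Symmetry.}
Display only the variables $x=x_i$ and $y=x_j$. The residue of $N_{ij}f=0$ along $x=0$ is the identity
\begin{equation}\label{eq:exchange}
 \res_{x=0}f(x,y)=\res_{x=0}f(y,x).
\end{equation}
So the coefficient of a monomial in $f$ is unchanged when an exponent $-1$ is exchanged with any other
exponent. For a monomial having an exponent $-1$, these exchanges generate all rearrangements. Hence $f$
differs from its $\mathfrak S_4$-average by a polynomial. That polynomial is zero by
Lemma~\ref{lem:polynomial}.
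\end{proof}

\subsection{The remaining type and reduction modulo two}

Reduction at the prime two is also used, in a different way, in \cite[Section~5]{IO}.

\begin{lemma}\label{lem:mod2}
The space $\cW$ contains no copy of the two-dimensional irreducible representation of $\mathfrak S_4$.
\end{lemma}

\begin{proof}
Such a copy contains a vector $h\ne0$ that is fixed by $(12)$, $(34)$, and $(13)(24)$, and whose cyclic sum
over the first three variables is zero. Extend the $2$-adic valuation to $F$, with residue field $\Bbbk$.
Its Gauss extension to $F(x_1,\dots,x_4)$ is invariant under $\GL_4(\ZZ)$. After scaling and reducing, we
may assume that $h$ is a nonzero element of $\Bbbk(x,y,z,w)$ satisfying the same relations.

\smallskip\noindent\emph{An additional symmetry.}
We claim that $h$ is invariant under
\[
 u(x,y,z,w)=(x+z,\ y+z,\ x+y+z,\ w).
\]
Let $V$ be the $\Bbbk\GL_3(\FF_2)$-module generated by $h$, with the group acting on $x,y,z$. The simple
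modules of this group are the trivial module, the natural module, its dual, and the Steinberg module
$\mathfrak{sl}_3(\Bbbk)$, which is projective. On the first, $N_{12}$ is the identity. On the next two, it is
the projection onto the third coordinate. None of these three modules has a nonzero vector killed by
$N_{12},N_{13},N_{23}$. All simple quotients of $V$ are thus projective, so $V$ is a direct sum of copies of
$\mathfrak{sl}_3(\Bbbk)$.

Let $X\in\mathfrak{sl}_3(\Bbbk)$ be a component of $h$. The relation $N_{12}X=0$ gives
$\operatorname{tr}(XY)=0$ for every matrix $Y$ commuting with $A_{12}$. Taking $Y=\operatorname{diag}(0,0,1)$
and $Y=A_{12}$, we get $X_{33}=0$ and $X_{12}+X_{21}+X_{22}=0$. Together with the other two pairs of indices,
this shows that $X$ is symmetric with zero diagonal. Invariance under $(12)$ gives $X_{13}=X_{23}$, and the
vanishing cyclic sum then gives $X_{12}=0$. So $X$ is a multiple of the matrix of $u-1$ on $x,y,z$. It commutes
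with $u$, which proves the claim.

\smallskip\noindent\emph{The contradiction.}
Conjugating by $(13)(24)$, we see that $h$ is also invariant under
\[
 u'(x,y,z,w)=(x+z+w,\ y,\ x+z,\ x+w).
\]
Put $\alpha=A_{13}$ and $\gamma=A_{12}A_{34}$. Modulo two, these are
\[
 \alpha(x,y,z,w)=(z,y,x+z,w),\qquad\gamma(x,y,z,w)=(y,x+y,w,z+w).
\]
Composing maps from right to left, we find
\[
\begin{aligned}
 \alpha\gamma=uu'\alpha&:\ (x,y,z,w)\longmapsto(w,\ x+y,\ y+w,\ z+w),\\
 \alpha^2\gamma=u'u\alpha^2&:\ (x,y,z,w)\longmapsto(y+w,\ x+y,\ y,\ z+w).
\end{aligned}
\]
Hence $h\circ\alpha$ and $h\circ\alpha^2$ are invariant under $\gamma$. Their sum is $h$, because $N_{13}h=0$.
Conjugation by $(34)$ shows that $h$ is invariant under $A_{12}A_{34}^{-1}$ as well, and therefore under
$A_{12}$. But then $0=N_{12}h=3h=h$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

The function $g$ in Corollary~\ref{cor:reduction} need not satisfy the period relations. We first correct it,
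and then assemble the two theorems. Recall the solution $f_*$ from \eqref{eq:f0}, which lies in the image of
$\Psi_3$.

\begin{lemma}\label{lem:correction}
Let $f$ be a solution whose residue $p$ along $z=0$ satisfies $\partial_x\partial_yp=0$. Then
$f=\Phi(q)+\kappa f_*$ for a rational period function $q$ and a constant $\kappa\in F$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo polynomials. By Corollary~\ref{cor:reduction}, we have $f\equiv\Phi(g)$.
With $\psi=(1+T)g$, formula \eqref{eq:NPhi} gives
\begin{equation}\label{eq:modpoly}
 (Ng)(x,y)+\psi(y,z)+\psi(x-y,z)+\psi(-x,z)\equiv0.
\end{equation}

\smallskip\noindent\emph{The period relations modulo polynomials.}
Applying $\partial_x\partial_y\partial_z$ to \eqref{eq:modpoly} shows that
$\partial_x^2\partial_y\psi(x,y)\equiv0$. Hence
\[
 \psi(x,y)\equiv x\theta(y)+\theta_0(y)+\eta(x)
\]
for rational functions $\theta,\theta_0,\eta$ of one variable. Applying $\partial_z$ alone gives
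$3\theta_0'\equiv0$, so we may omit $\theta_0$. The identity $(1-T+T^2-T^3)\psi=0$ now reads
\[
 x\bigl(\theta(y)-\theta(-y)\bigr)-\eta(y)-\eta(-y)
 +y\bigl(\theta(x)-\theta(-x)\bigr)+\eta(x)+\eta(-x)\equiv0.
\]
Its polar parts in $y$ show that we may take $\theta$ even and $\eta$ odd.

Subtract $\frac12(\eta(x)-\eta(y))$ from $g$. This does not change $\Phi(g)$, and it gives
$\psi\equiv x\theta(y)$. Then \eqref{eq:modpoly} gives $Ng\equiv0$. Since $T^2$ commutes with $N$, we obtain
\[
 0\equiv N(1-T^2)g=N(1-T)\psi\equiv N\bigl(x\theta(y)-y\theta(x)\bigr)
 =y\theta(y)-x\theta(x)+(x-y)\theta(x-y).
\]
Thus $t\theta(t)$ is a polynomial. As $\theta$ is even, it is a polynomial too. We have arranged that
$(1+T)g\equiv0$ and $Ng\equiv0$.

\smallskip\noindent\emph{The exact period relations.}
Put $q_1=\frac14(1-T+T^2-T^3)g$. Then $q_1\equiv g$ and $(1+T)q_1=0$. The function $Nq_1$ is an $A$-invariant
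polynomial whose terms have even degree. In even degree $n>0$, the operator $N(1-T)$ maps the binary forms onto
the $A$-invariant forms. Indeed, a linear functional on the latter that kills the image gives, after composition
with $N$, a functional invariant under $\langle A,T\rangle=\SL_2(\ZZ)$. Such a functional is zero. Since
$(1+T)(1-T)=0$ in even degree, we may change $q_1$ by a polynomial so that
\[
 (1+T)q_1=0,\qquad Nq_1=3\kappa\in F.
\]
The function $x/y+y/x$ satisfies these two equations with $\kappa=1$. Hence $q_2=q_1-\kappa(x/y+y/x)$ is a
rational period function. The difference $f-\Phi(q_2)-\kappa f_*$ is a polynomial solution, and
Theorem~\ref{thm:IO} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:support}]
Both families are solutions, by \eqref{eq:NPhi} and Lemma~\ref{lem:K}. Conversely, let $f$ be a solution. By
Lemma~\ref{lem:special}, its pole along $z=0$ is at most simple, with a symmetric residue $p$ satisfying $Np=0$.
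Take the coefficient of $z^{-1}$ in Corollary~\ref{cor:reduction} and symmetrize. This gives
\[
 p=p_0+\rho(x)+\rho(y),
\]
where $p_0\in(xy)^{-1}F[x,y]$ is symmetric and $\rho\in F(t)$. If $\rho_+$ is the even part of $\rho$, then
\[
 Np_0+2\bigl(\rho_+(x)+\rho_+(y)+\rho_+(x-y)\bigr)=0.
\]
The poles of $Np_0$ are simple and lie on $xy(x-y)=0$. So $\rho_+$ has at most a simple pole at zero and no other
pole. Being even, it is a polynomial, and we absorb it into $p_0$. Now $Np_0=0$, and
Proposition~\ref{prop:binary} gives $p_0=\Psi_2(\lambda)$. The solution $f-\Psi_3(\lambda)$ has residue
$\rho(x)+\rho(y)$. Lemma~\ref{lem:correction} applies to it and proves the theorem.

If $\partial_x\partial_yp=0$, the same lemma writes $f$ as a sum of functions in two variables. Conversely, such
a sum is killed by $\partial_x\partial_y\partial_z$, which forces $\partial_x\partial_yp=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
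Lemma~\ref{lem:K} and Proposition~\ref{prop:binary} give sufficiency and uniqueness. Let $f$ satisfy the
relations. We prove that
\begin{equation}\label{eq:partial}
 f=\lambda\Bigl(\prod_{i\in I}K(x_i)\Bigr)\quad\text{for some }
 \lambda\in M^\vee\bigl(F(x_j:j\notin I)\bigr),
\end{equation}
for an increasing sequence of vertex sets $I$. If $I$ consists of four mutually adjacent vertices, this follows
from Propositions~\ref{prop:symmetry} and \ref{prop:quaternary}, applied over the field of the other variables.

Suppose that \eqref{eq:partial} holds for a proper subset $I$. Choose an edge $ij$ with $i\in I$ and $j\notin I$.
Write $x=x_i$, $y=x_j$, and $f=\lambda(K(x)\Pi)$, where $\Pi$ is the product over $I\setminus\{i\}$. In
$N_{ij}f=0$, the first term has at most a simple pole along $x=0$, and the second has none. The third term
therefore shows that $f$ has at most a simple pole along $y=0$, and \eqref{eq:exchange} holds.

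The coefficients of $K(x)\Pi$ span $M$, by Proposition~\ref{prop:binary}. So every value of $\lambda$ has at most
a simple pole along $y=0$. Let $\lambda'=\res_{y=0}\lambda$. Equation~\eqref{eq:exchange} becomes
$\lambda(\Pi)=\lambda'(K(y)\Pi)$. Since the coefficients of $\Pi$ also span $M$, we have
$\lambda(m)=\lambda'(K(y)m)$ for all $m\in M$. This is \eqref{eq:partial} for $I\cup\{j\}$.

Finally, if $\Psi_r(\lambda)$ is a polynomial, then $\Psi_{r-1}(\lambda)=0$, and so $\lambda=0$.
\end{proof}

\section{Dimensions and other graphs}\label{sec:dimensions}

\subsection{Homogeneous solutions}

The tree argument below is the familiar one for rational period functions (compare \cite{Ash,CZ}).

\begin{proof}[Proof of Corollary~\ref{cor:dimensions}]
We have $\dim M_k=\lfloor k/3\rfloor+1$ for $k\ge0$, which settles the case $r\ge4$.

Let $f=\Phi(q)+\Psi_3(\lambda)$ lie in $R_n$, where $n\ge0$ or $n$ is odd. We claim that $xyzf$ is a polynomial.
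We may assume that $F$ is algebraically closed. Scale the variables by $t$ and take the coefficient of $t^n$ in
the expansion at $t=0$. This lets us assume that $q$ is homogeneous of degree $n$. For odd $n$,
\eqref{eq:period} gives $q=0$.

Let $n\ge0$ be even. Suppose that $q$ has a pole along an irrational line, and let $j$ be the largest order of
such a pole. For a vector $v\in F^2$ spanning an irrational line, let $c(v)$ be the value at $v$ of
$\det(v,\cdot)^jq$. The function $c$ satisfies both relations \eqref{eq:period}, is supported on finitely many
lines, and is homogeneous of degree $n+2j$. Fix $v$ with $c(v)\ne0$.

View $\operatorname{PSL}_2(\ZZ)$ as the set of oriented edges of the trivalent tree, so that $\gamma$ and
$T\gamma$ are opposite and $\gamma,A\gamma,A^2\gamma$ leave one vertex. Then $\gamma\mapsto c(\gamma v)$ is a
flow with zero divergence. Its support has no leaves, so it is infinite. It consists of finitely many orbits of
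the stabilizer of the line $Fv$. That stabilizer is thus infinite, and is generated by a hyperbolic element. The
support lies within bounded distance of its axis and has no leaves, so it is the axis. The flow is constant along
it. Hence $c(\varepsilon v)=c(v)$, where the eigenvalue $\varepsilon$ is not a root of unity. This gives $n+2j=0$,
a contradiction.

All poles of $f$ are therefore special, and Lemma~\ref{lem:special} proves the claim. The residue along $z=0$ now
maps $R_n$ to $\cL_{2,n+3}$. This map is onto by Proposition~\ref{prop:binary} and \eqref{eq:coefficients}. Its
kernel is the space of polynomial solutions, whose dimension is given by Theorem~\ref{thm:IO}.
\end{proof}

\subsection{Other graphs}\label{sec:graphs}

Suppose that $G$ is bipartite, with parts $I$ and $J$. The substitution $A_{12}$ takes $e^{2x-y}$ to $e^{-x-y}$,
so $N$ kills their difference. Hence
\[
 \prod_{i\in I}\bigl(e^{2x_i}-e^{-x_i}\bigr)\prod_{j\in J}e^{-x_j}
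\]
is killed by $N_{ij}$ for every edge. Its homogeneous components are polynomial solutions. Thus
Theorem~\ref{thm:higher} fails for every bipartite graph.

Take $G$ to be a cycle of even length $r\ge4$, and add to this product the one with $I$ and $J$ exchanged. The sum
is invariant under the cyclic permutation of all $r$ variables, and its coefficient of $x_1\cdots x_r$ is
$2(-3)^{r/2}$. So for even $r\ge4$, cyclic symmetry and the single relation $N_{12}f=0$ allow monomials involving
every variable.

The smallest graph that our results leave open is the triangle. A rational function killed by
$N_{12},N_{23},N_{31}$ is the sum of a cyclic solution, described by Theorem~\ref{thm:main}, and a function with
the same three relations whose cyclic sum is zero. We do not know whether the second summand must vanish, even for
polynomials. The argument of Lemma~\ref{lem:mod2} does not decide this, because the matrix
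$u-1\in\mathfrak{sl}_3(\FF_2)$ satisfies all of these relations.

\end{document}
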